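\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\ve{\varepsilon}
\def\TT{\mathcal T}
\def\ls{\lesssim}
\title{Uniform asymptotics for the hard loss of stability in the Painlev\'e-2 equation and in its non-integrable deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a solution of $\ve^2u''+V_u(u,t)=0$ which follows an equilibrium up to a saddle-centre bifurcation and oscillates rapidly afterwards. Formal theory describes this transition in two different ways. For the Painlev\'e-2 equation every real pole of a Painlev\'e-1 transcendent produces a spike, while for a generic potential only the first pole does. We prove one asymptotic formula which covers both cases and all intermediate ones. The transition layer is governed by the Painlev\'e-1 equation with a jump of the energy at each pole. The action and the phase of the oscillations are given by two universal functions of this jump, with remainders uniform in the potential. For the Painlev\'e-2 equation the times of all spikes on a fixed interval are found with an error $O(\ve^{6/5})$.
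\end{abstract}

This paper concerns the birth of fast oscillations, as $\ve\to0$, in the equation
\begin{equation}\label{p2}
\ve^2u''+2u^3+tu=1
\end{equation}
and in other second-order equations with the same bifurcation. At a moment $t_*$ a stable equilibrium merges with an unstable one. The solution that was following it makes a series of narrow spikes, which gradually turn into modulated periodic oscillations. We find the time of every spike, the action and the phase, and we estimate the remainders.

A formal solution of (\ref{p2}) was constructed by Kiselev \cite{K99,K01}. He matched an algebraic expansion, a Painlev\'e-1 layer, separatrix layers at all real poles of the Painlev\'e-1 transcendent, and Kuzmak's approximation \cite{Kuz}. Only the last of these had been justified \cite{Fed}. A constant governing the slow drift of the phase was left undetermined \cite[Remark 1]{K01}.

For general equations the Painlev\'e-1 layer goes back to Haberman \cite{Hab}; see also \cite{LY}. Diminnie and Haberman \cite{DH} obtained the change of the action formally, by matching a long sequence of nearly homoclinic loops, each of which changes the energy by an amount of order $\ve$. Kiselev and Glebov \cite{KG} derived a discrete system for such loops in the primary resonance equation. The exponent $4/5$ for the change of the action in a driven double well is discussed in \cite{RPS}. As noted in \cite{K01}, equation (\ref{p2}) is degenerate and the analysis of \cite{DH} does not apply to it.

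Scaling limits of the Painlev\'e-2 equation have also been studied by isomonodromy methods \cite{Kap,BM}. These methods rely on integrability, which is lost when (\ref{p2}) is deformed.

The degeneracy of (\ref{p2}) is the vanishing of one integral $D$ along the separatrix loop. Our main result is uniform in $D$. It justifies the leading order of Kiselev's construction, determines its phase, and shows that integrability is not needed for it. It also describes the range $D\sim\ve^{1/5}$, in which neither of the two formal pictures is correct. To our knowledge this range has not been treated before.

We use two ideas from earlier work. Summing the increments of the action loop by loop is the standard approach to separatrix crossing \cite{Nei,CET,DH}. The fact that a reversible step approximates a flow to second order is familiar from numerical integration \cite{HLW}.

\section{Statement of the problem}

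Consider
\begin{equation}\label{eq}
\ve^2u''+V_u(u,t)=0,\qquad -a\le t\le a,
\end{equation}
with a real analytic potential satisfying the following conditions.
\begin{itemize}
\item[(A)] $V(0,t)=0$, and $V=-2u^3-tu+O(u^4+|t|u^2+t^2|u|)$ near the origin.
\item[(B)] The minimum $u_1(t)=-\sqrt{-t/6}+O(t)$ of $V(\cdot,t)$ continues as a nondegenerate minimum to all $t\in[-a,0)$.
\item[(C)] For $0\le t\le a$ we have $V\to+\infty$ uniformly as $|u|\to\infty$. Apart from $u=0$ at $t=0$, the function $V(\cdot,t)$ has exactly one critical point.
\end{itemize}
Any transversal saddle-centre bifurcation in which the equilibria disappear takes the form (A) after shifts and scalings. The potential may depend analytically on a parameter from a compact set on which (A)--(C) hold. All estimates are uniform in this parameter, so \emph{the parameter may depend on $\ve$}. We study any solution with
\begin{equation}\label{data}
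|u(-a)-u_1(-a)|+\ve|u'(-a)|\le C_0\ve .
\end{equation}
We write $f\ls g$ for $f\le Cg$ and $f\asymp g$ for $f\ls g\ls f$. Throughout, $\eta=\ve^{1/5}$.

Freeze $t\ge0$ and use the fast time $s$, in which the equation is $u_{ss}=-V_u$. Let $A(E,t)$ be the area enclosed by the orbit $u_s^2/2+V=E$. Its period is $T=A_E$, and $A_t=-\oint V_t\,ds$. For $t=E=0$ the orbit is a separatrix loop $u_c(s)$ with maximum $u_c(0)=b$ and with $u_c\sim s^{-2}$ at infinity. Put $Q(x)=-2V(x,0)$ and
\[
A_*=2\int_0^b\!\sqrt Q\,dx,\qquad
D=2\int_0^b\frac{V_t(x,0)}{\sqrt Q}\,dx,\qquad
T_0=2\lim_{x\to0}\Big(\int_x^b\frac{d\xi}{\sqrt{Q}}-\frac1{\sqrt x}\Big).
\]

As an example, replace the right side of (\ref{p2}) by $1+\lambda(t-t_*)$ with small $\lambda$. Here $\mu=4^{-1/3}$, and the bifurcation occurs at $u=-\mu$, $t=t_*=-6\mu^2$. Take $u+\mu$, $(1+\lambda/\mu)(t-t_*)$ and $(1+\lambda/\mu)\ve/\sqrt\mu$ as the new $u$, $t$ and $\ve$. Then
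\[
V=-2u^3-tu+\frac{u^4}{2\mu}+\frac{tu^2}{2(\mu+\lambda)},\qquad
u_c=\frac{4\mu}{1+4\mu s^2},
\]
and elementary integrals give
\begin{equation}\label{ex}
A_*=\frac{2\pi}{\sqrt\mu},\qquad T_0=0,\qquad D=-\frac{2\pi\sqrt\mu\,\lambda}{\mu+\lambda}.
\end{equation}
Thus $D=T_0=0$ for (\ref{p2}), and a small drift of the forcing gives $D$ either sign.

\section{The main results}

A solution of the Painlev\'e-1 equation $y''=6y^2+\tau$ is determined by its \emph{data} $(e,p)$ at a pole:
\[
y=x^{-2}-\frac p{10}x^2-\frac16x^3-\frac e{14}x^4+\dots,\qquad x=\tau-p .
\]
Let $Y$ be the real tritronqu\'ee solution. It has the differentiable asymptotics
\begin{equation}\label{Y}
Y=-\sqrt{-\tau/6}-\frac1{48\tau^2}+O(|\tau|^{-9/2}),\qquad\tau\to-\infty,
\end{equation}
and its real poles $\tau_1<\tau_2<\dots$ are positive \cite{HS,JK}.

For $\kappa\in\mathbb R$ define the \emph{kicked solution} $y_\kappa$ as follows. It equals $Y$ for $\tau<\tau_1$ and solves the Painlev\'e-1 equation between its poles $p_1=\tau_1<p_2<\dots$. At each pole the coefficient $e$ increases by $\kappa$. We denote its values to the left and to the right of $p_n$ by $e_n-\kappa/2$ and $e_n+\kappa/2$.

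For $t\ge0$, $(E,t)\ne0$, let $x_0$ be the only real root of $4x^3+2tx+2E$, and set
\[
\Pi(E,t)=\lim_{X\to\infty}\Big(2\int_{x_0}^X\!\sqrt{4x^3+2tx+2E}\,dx-\tfrac85X^{5/2}-2tX^{1/2}\Big),
\qquad\TT=\Pi_E>0 .
\]
We have $\Pi(r^6E,r^4t)=r^5\Pi(E,t)$ for $r>0$. Define $e_B$ by $\Pi(e_B,1)=0$, and put $c_B=4/(5\TT(e_B,1))$ and $c_\pm=\TT(\pm1,0)$.

\begin{theorem}\label{T1}
The limit
\[
F(\kappa)=\lim_{n\to\infty}\big(\Pi(e_n,p_n)-\kappa p_n\big)
\]
exists for every $\kappa$. Define $\hat e(p)$ by $\Pi(\hat e(p),p)=F(\kappa)+\kappa p$. Then, uniformly in $\kappa\in\mathbb R$,
\[
\theta_n(\kappa):=\int_{\tau_1}^{p_n}\frac{dp}{\TT(\hat e(p),p)}=n-G(\kappa)+O(1/n).
\]
The functions $F$ and $G$ are continuous, and
\[
F(0)=0,\qquad G(0)=\tfrac12+c_B\tau_1^{5/4},\qquad
\theta_n(0)=c_B(\tau_n^{5/4}-\tau_1^{5/4}).
\]
As $\kappa\to\pm\infty$, with $\zeta$ the Riemann zeta function,
\[
F(\kappa)=-\kappa\tau_1\mp c_\pm\zeta(\tfrac16)|\kappa|^{5/6}(1+o(1)),\qquad
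G(\kappa)\to\tfrac12+\big(-\tfrac56\zeta(\tfrac16)\big)^{6/5}.
\]
\end{theorem}

Return to equation (\ref{eq}) and put
\[
\kappa=D/\eta,\qquad J=A_*+\ve F(\kappa),
\]
\[
\rho_n=(n\ve|D|)^{1/6}+(n\ve)^{1/5},\qquad
\sigma=\rho_1(|T_0|+|D|+\rho_1).
\]
Always $\sigma=O(\ve^{1/6})$, and $\sigma=\ve^{2/5}$ if $D=T_0=0$. Let $T_J(t)$ be the period of the frozen orbit of area $J$. Let $U(\varphi,t)$ be this orbit as a $1$-periodic function of $\varphi=s/T_J(t)$, with its maximum at $\varphi=0$. Define the phase
\[
\Theta(t)=\frac1\ve\int_{\eta^4\tau_1}^t\frac{dt'}{T_J(t')} .
\]
The \emph{spikes} $t_1<t_2<\dots$ are the local maxima of $u$ in $(0,a]$, and $E_n=V(u(t_n),t_n)$.

\begin{theorem}\label{T2}
Assume {\rm(A)--(C)} and {\rm(\ref{data})}. For small $\ve$ the following statements hold uniformly in $D$, including $D=0$.
\begin{itemize}
\item[\rm(i)] For $-a\le t\le0$,
\[
u=u_1(t)+\sqrt{-t/6}+\eta^2Y(t/\eta^4)+O\big(\ve(|t|+\eta^4)^{-1/4}\big).
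\]
\item[\rm(ii)] For fixed $n$, $t_n=\eta^4p_n+O(\ve)$. If $\kappa$ is bounded, then $u(\eta^4\tau)=\eta^2(y_\kappa(\tau)+O(\sigma))$ for bounded $\tau$ at a fixed distance from the points $p_n$.
\item[\rm(iii)] For all spikes, uniformly in $n$,
\begin{align}
A(E_n,t_n)&=A_*+\ve F(\kappa)+O(\ve\sigma+\rho_n^5n^{-2}),\label{action}\\
\Theta(t_n)&=\theta_n(\kappa)+O(\sigma\ln(n+1)).\label{phase}
\end{align}
\item[\rm(iv)] Between the two minima adjacent to $t_n$ (starting from $t=0$ if $n=1$), $u=u_c((t-t_n)/\ve)+O(\rho_n^2)$. For $n\ge n_0$, where $n_0$ is a constant, we have there
\[
u=U\Big(\frac{t-t_n}{\ve T_J(t_n)},t_n\Big)+O(\rho_n^2/n).
\]
\item[\rm(v)] For $0<\mathrm{const}\le t\le a$,
\[
u=U\big(\Theta(t)+G(\kappa),t\big)+O(\sigma|\ln\ve|).
\]
\end{itemize}
\end{theorem}

We state the consequence for (\ref{p2}) in the original variables. For $t>t_*$ let $x_-<x_+$ be the real roots of $q(x)=-x^4-tx^2+2x+E(t)$, and define $E(t)$ and $S(t)$ by
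\[
\int_{x_-}^{x_+}\!\sqrt{q}\,dx=\pi,\qquad
\frac1{S'(t)}=2\int_{x_-}^{x_+}\frac{dx}{\sqrt q},\qquad S(t_*)=0 .
\]

\begin{corollary}
Take any $a>0$ and a solution of {\rm(\ref{p2})} which starts at $t_*-a$, as in {\rm(\ref{data})}, from the least root of $2u^3+tu=1$. Define $\hat t_n$ by
\[
S(\hat t_n)=\ve\,c_B\,\tau_n^{5/4}.
\]
Then $t_n=\hat t_n+O(\ve^{6/5})$ uniformly for all spikes in $(t_*,t_*+a]$. For $t-t_*\ge\mathrm{const}>0$,
\[
u=U\big(S(t)/\ve+\tfrac12,\,t\big)+O(\ve^{2/5}|\ln\ve|),
\]
where $U$ is the $1$-periodic solution of $(S'U_\varphi)^2=q(U)$ with $U(0,t)=x_+$.
\end{corollary}

A spike has width of order $\ve$, so the corollary locates each spike to within a small fraction of its width. The phase shift does not drift. This corresponds to the value zero of the constant left open in \cite{K01}.

\medskip\noindent{\bf Note on the three regimes.}
If $D=o(\ve^{1/5})$, the $n$-th spike lies at the $n$-th pole of $Y$ for each fixed $n$, and $J=A_*+o(\ve)$. This is the picture of \cite{K99,K01}. If $|D|\gg\ve^{1/5}$, any fixed number of spikes gather at the first pole, and
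\[
J=A_*-D\tau_1\ve^{4/5}\mp c_\pm\zeta(\tfrac16)|\ve D|^{5/6}(1+o(1)),\qquad \pm D>0 .
\]
This is the generic situation studied formally in \cite{DH}. In between, the full functions $F$ and $G$ are needed. By (\ref{ex}), a drift $\lambda\sim\ve^{1/5}$ already takes equation (\ref{p2}) into this range.

\medskip\noindent{\bf Note on rigour.}
Besides the facts about $Y$ quoted above and the Painlev\'e property, we use one external result \cite[Corollary 3]{LJL}, whose leading order is in \cite{LLW}. It says that the data of $Y$ at its $n$-th real pole satisfy
\begin{equation}\label{poles}
\tau_n=c'(n-\tfrac12)^{4/5}(1+O(n^{-2})),\qquad
e_n=c''(n-\tfrac12)^{6/5}(1+O(n^{-2}))
\end{equation}
with constants $c'>0$ and $c''$. It is needed only for the explicit values at $\kappa=0$. We have no closed form for $F$ and $G$ at finite $\kappa\neq0$, and we do not claim that the remainders are optimal.

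\section{Qualitative picture}

This section only motivates the proof. In the Painlev\'e-1 layer the energy is of order $\ve^{6/5}$. During a spike the solution runs once along the separatrix loop, and $dE/dt=V_t$. Compared with the passage through a pole, it gains the energy $\ve D$ and is delayed by the time $\ve T_0$. In the units of the layer the gain is $\kappa$, which explains the kicked solution.

The delay is small, but the gain is not, and each of them contributes $\ve DT_0$ to the action per spike. Such an error would change the final phase by a quantity of order one. The two contributions have opposite signs and cancel. This is why $F$ and $G$ do not depend on $T_0$.

We shall follow the map from one spike to the next. It is reversible, so it changes the action only at third order in the relative step, and the relative step at the $n$-th spike is of order $1/n$. The changes are therefore summable, and they can be compared term by term with those of the kicked solution.

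\section{The exterior asymptotics}

Put $u_0=-\sqrt{-t/6}$.

\begin{lemma}\label{L1}
For a large fixed $L_0$ and $-a\le t\le-L_0\eta^4$, the difference between $u$ and $u_1-u_0+\eta^2Y(t/\eta^4)$ is $O(\ve|t|^{-1/4})$, and its derivative is $O(1)$.
\end{lemma}

\begin{proof}
Let $f=-V_u$, with derivatives taken at $(u_1,t)$. Set
\[
v_1=u_1''/f_u,\qquad v_0=u_0''/(12u_0)=-1/(48t^2),
\]
\[
y_2=\eta^2Y(t/\eta^4)-u_0-\ve^2v_0,\qquad \tilde u=u_1+\ve^2v_1+y_2 .
\]
By (\ref{Y}), $y_2=O(\ve^4|t|^{-9/2})$. Since $u_1$ is analytic in $\sqrt{-t}$, we have $f_u-12u_0=O(t)$, $f_{uu}-12=O(|t|^{1/2})$ and $v_1-v_0=O(|t|^{-3/2})$, and these estimates can be differentiated. Subtracting the equation for $Y$, we find the residual
\begin{align*}
r:=\ve^2\tilde u''-f(\tilde u,t)={}&\ve^4(v_1-v_0)''-(f_u-12u_0)y_2-\tfrac12f_{uu}(\ve^2v_1+y_2)^2\\
&+6(\ve^2v_0+y_2)^2+O(\ve^6t^{-6})=O(\ve^4|t|^{-7/2}).
\end{align*}
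For $\xi=u-\tilde u$ define
\[
H=\tfrac12\ve^2\xi'^2+\Phi(\xi,t),\qquad
\Phi=\int_0^\xi(\xi-x)V_{uu}(\tilde u+x,t)\,dx .
\]
Then $H'=\Phi_t-r\xi'$. While $|\xi|\le c|t|^{1/2}$ we have $\Phi\asymp|t|^{1/2}\xi^2$.

For small $|t|$ we have $V_{uuu}\approx-12$, and $\tilde u'\asymp|t|^{-1/2}$ is positive. Hence $V_{uuu}\tilde u'+V_{uut}<0$ and $\Phi_t\le0$. For the other $t$ we have $\Phi_t\ls\Phi$. Thus $(\sqrt H)'\ls\sqrt H+|r|/\ve$.

Initially $\sqrt H=O(\ve)$, and $\int|r|\,dt/\ve=O(\ve)$. Therefore $\sqrt H=O(\ve)$. This gives $\xi=O(\ve|t|^{-1/4})$ and $\xi'=O(1)$, and in particular $|\xi|\le c|t|^{1/2}$ is never violated. The term $\ve^2(v_1-v_0)$ obeys the same bounds.
\end{proof}

For bounded $y=u/\eta^2$ and $\tau=t/\eta^4$, equation (\ref{eq}) reads $y''=6y^2+\tau+O(\eta^2)$. By the lemma, the Cauchy data at $\tau=-L_0$ are within $O(\eta^2)$ of those of $Y$. Hence
\begin{equation}\label{entry}
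y=Y+O(\eta^2),\qquad y'=Y'+O(\eta^2)
\end{equation}
on compact subsets of $[-L_0,\tau_1)$. This proves Theorem \ref{T2}(i).

\section{The interior asymptotics}

For $z=(E,t)$ put $\rho(z)=(E^2+|t|^3)^{1/12}$. Given a real point $z_0\ne0$ with $t_0\ge0$, write $\rho=\rho(z_0)$. Its \emph{box} is the complex set $|E-E_0|<c\rho^6$, $|t-t_0|<c\rho^4$. The relative size of a vector $w$ is
\[
\delta(w)=|w_E|\rho^{-6}+|w_t|\rho^{-4}.
\]
If a holomorphic function is $O(m)$ in the box, then by Cauchy's estimate its $k$-th differential on $w$ is $O(m\,\delta(w)^k)$ in a smaller box. We decrease $c$ finitely many times without comment.

By homogeneity, $\Pi=O(\rho^5)$ and $|\TT|\asymp1/\rho$ in the box. Since $\Pi(\pm1,0)=\pm\frac65c_\pm\neq0$, we also have $\rho^5\ls|\Pi|+t^{5/4}$ at real points.

We call a complex $\ve$ \emph{admissible} if it lies within $c\rho^5$ of $[0,M\rho^5]$, where $M=\max(1,\tau_1^{-5/4})$.

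\subsection{The Painlev\'e-1 layer}

The \emph{model solution} with pole data $z=(E,t)$ is
\[
u_{ss}=6u^2+t+\ve s,\qquad u=s^{-2}-\frac t{10}s^2-\frac\ve6s^3-\frac E{14}s^4+\dots
\]
Its energy $u_s^2/2-2u^3-(t+\ve s)u$ equals $E+\ve/s+O(s^3)$. Let $P_\ve(z)$ be its data at the next pole.

\begin{lemma}\label{L2}
In the box and for admissible $\ve$, we have $P_\ve(z)=z+\ve W^0(z,\ve)$ with $W^0$ holomorphic, and
\[
W^0=(O(\rho),O(1/\rho)),\qquad W^0(z,0)=(-\Pi_t,\Pi_E).
\]
For real data with $t,\ve\ge0$ the second component satisfies $W_2^0\asymp1/\rho$.
\end{lemma}

\begin{proof}
The scaling $(u,s,E,t,\ve)\mapsto(r^2u,s/r,r^6E,r^4t,r^5\ve)$ reduces the claim to $\rho=1$. Consider real $t,\ve\ge0$. If $t>0$ or $\ve>0$, then $u_{ss}\ge6u^2+\mathrm{const}$ for $s\ge s_0>0$ with a positive constant, so there is a next pole. If $t=\ve=0$, then $E\ne0$ and $u$ is a Weierstrass function, with the same conclusion.

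The data at a pole depend holomorphically on the Cauchy data at a nearby regular point. Compactness now gives the bounds. The number $W_2^0$ is the distance in $s$ between the poles, and $W_1^0$ is the finite part of $-\int u\,ds$. At $\ve=0$ these are $\Pi_E$ and $-\Pi_t$.
\end{proof}

\subsection{The spike layer}

A \emph{top} of a solution of (\ref{eq}) is a point with $u'=0$ and $u$ near $b$. Its data are the energy and the time. Let $R_\ve$ send the data of a top to those of the next top, and put
\[
K_\ve(E,t)=(E+\ve D/2,\,t).
\]

\begin{lemma}\label{L3}
For small $\rho$ we have $R_\ve=K_\ve S_\ve K_\ve$, where $S_\ve(z)=z+\ve W(z,\ve)$. In the box and for admissible $\ve$, the function $W$ is holomorphic and
\begin{equation}\label{W}
W=W^0+(0,T_0)+\big(O(\rho\gamma),O(\gamma/\rho)\big),\qquad
\gamma=|\ve T_0|\rho^{-4}+\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_\ve(E,t)=(E,t+\ve T_0/2)$. Fix a polydisc $|E|\le M'\rho^6$, $|t|\le M'\rho^4$, $|\ve|\le M'\rho^5$ which contains the box, its image under $P_\ve\Lambda_\ve$ and the admissible $\ve$, with a wide margin. Fix a small $x_1>0$ and put $X=L\rho^2$, with $L$ large.

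\emph{Step 1: the descent.} Let $z$ lie in the polydisc. Follow the solution with top data $K_\ve^{-1}z$ downwards, using $x=u$ as the independent variable. Write its time as $t+\ve s(x)$ and its energy as $E+\ve h(x)$. Then
\[
s'=-q^{-1/2},\qquad h'=-V_t\,q^{-1/2},\qquad q=2\big(E+\ve h-V(x,t+\ve s)\big).
\]
On the separatrix loop these functions become
\begin{align*}
s_c&=\int_x^bQ^{-1/2}d\xi=x^{-1/2}+\tfrac12T_0+O(x^{1/2}),\\
h_c&=-\int_0^xV_t(\xi,0)Q^{-1/2}d\xi=x^{1/2}+O(x^{3/2}).
\end{align*}
Note that $h_c(b)=-D/2$, in agreement with the top data. The motion from the top to $x_1$ depends regularly on the parameters, so $s-s_c$ and $h-h_c$ are $O(\rho^4)$ at $x_1$.

For $X\le x\le x_1$, as long as $|s|\ls x^{-1/2}$ and $|h|\ls x^{1/2}$, we have $q/Q=1+O(\rho^4x^{-2})$. Integration gives
\begin{equation}\label{leg}
s-s_c=O(\rho^4x^{-5/2}),\qquad h-h_c=O(\rho^4x^{-3/2}).
\end{equation}
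Since $\rho^4x^{-2}\le L^{-2}$, the assumed bounds persist down to $X$. The solution is holomorphic in $(z,\ve)$.

Write the model solution with pole data $\Lambda_\ve z$ in the same way, with time $t+\ve s^0$ and energy $E+\ve h^0$. The same argument, started at $x=\infty$, gives (\ref{leg}) for it, with $s_c^0=x^{-1/2}+T_0/2$ and $h_c^0=x^{1/2}$.

As long as $|s-s^0|\ls x^{1/2}$ and $|h-h^0|\ls x^{3/2}$, condition (A) gives
\[
q/Q-q^0/(4x^3)=O(\rho^4/x).
\]
Also $Q=4x^3(1+O(x))$ and $V_t=-x(1+O(x))$. Subtracting the equations and integrating, we obtain
\[
(s-s_c)-(s^0-s_c^0)=O(\rho^4x^{-3/2}),\qquad
(h-h_c)-(h^0-h_c^0)=O(\rho^4x^{-1/2}).
\]
For large $L$ the assumed bounds again persist. Now fix $L$. At the level $X$ the energies and the times of the two solutions differ by
\begin{equation}\label{err}
\big(O(\ve\rho^3),\,O(\ve\rho)\big).
\end{equation}

\emph{Step 2: the motion below $X$.} Let $z$ be in the box and let $\ve$ be admissible. Use the variables $u/\rho^2$, $t/\rho^4$, $\rho s$. In them the two equations differ by $O(\rho^2)$ on compact sets, and so do the data at the level $X$.

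For real data the model solution is convex and returns transversally to the level $X$ in a bounded scaled time. By compactness this persists for nearby complex data. The two return times therefore differ by $O(\rho)$ in $s$. Since $V_t=-u(1+O(\rho^2))$ here, the integrals $\int V_t\,ds$ differ by $O(\rho^3)$. So (\ref{err}) still holds at the return.

\emph{Step 3: the ascent.} Reversing $s$ turns the ascent into a descent with $-\ve$ in place of $\ve$. Let $N(z')$ be the energy and the time at the level $X$ on the ascent to the top with data $K_\ve z'$. By (\ref{leg}) and Cauchy's estimate, $N$ is a translation up to a term with derivative $O(L^{-3/2})$ in the scaled variables. It is therefore invertible, with a uniformly Lipschitz inverse.

By Step 1, $N(z')$ agrees up to (\ref{err}) with the data of the model ascent to the pole $\Lambda_{-\ve}z'$. Hence
\[
S_\ve z=\Lambda_\ve P_\ve\Lambda_\ve z+\big(O(\ve\rho^3),O(\ve\rho)\big).
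\]
Finally, $W^0(\Lambda_\ve z,\ve)-W^0(z,\ve)$ is $(O(\rho),O(1/\rho))\cdot|\ve T_0|\rho^{-4}$ by Cauchy's estimate. This gives (\ref{W}).
\end{proof}

For small $u$ and small $t>0$ we have $u''>0$, so the tops are exactly the spikes. Put $Z_n=(E_n,t_n)$. Applying Steps 2 and 3 with $\rho=\eta$ to (\ref{entry}), we find
\begin{equation}\label{first}
Z_1=(\eta^6e_1,\ \eta^4\tau_1+\ve T_0/2)+\big(O(\eta^8),O(\eta^6)\big).
\end{equation}

At $\ve=0$ we have $\partial_\ve R_\ve=(-A_t,A_E)$. So (\ref{W}) determines the gradient of $A$. Integrating it along the curves $(r^6E,r^4t)$ from the origin gives
\begin{equation}\label{A}
\begin{gathered}
A=A^0+T_0E+\Omega,\qquad A^0:=A_*+\Pi-Dt,\\
\Omega=O(\rho^7),\qquad\nabla\Omega=(O(\rho),O(\rho^3)).
\end{gathered}
\end{equation}
In particular $|A_E|\asymp1/\rho$ and $A_t=O(|D|+\rho)$.

Suppose that a level curve of $A^0$ passes through the centre part of a box, and that a level of $A$ differs from its level by $O((|T_0|+\rho)\rho^6)$. By (\ref{A}), at equal $t$ the energies on the two curves differ by $O((|T_0|+\rho)\rho^7)$. Hence their periods satisfy
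\begin{equation}\label{per}
T=\TT\cdot\big(1+O((|T_0|+\rho)\rho)\big).
\end{equation}

\subsection{The kicked solution at large times}

The points $Z_n^0=(E_n^0,t_n^0)=(\eta^6e_n,\eta^4p_n)$ form an orbit of $R_\ve^0=K_\ve P_\ve K_\ve$. The definition of $\rho_n$ and the inequality of means give
\begin{equation}\label{rho}
\ve(|D|+\rho_n)\asymp\frac{\rho_n^6}n,\qquad n\ve\le\rho_n^5,\qquad
\Big(\frac nk\Big)^{1/6}\le\frac{\rho_n}{\rho_k}\le\Big(\frac nk\Big)^{1/5}\quad(k\le n).
\end{equation}

\begin{lemma}\label{L4}
Uniformly in $n\ge1$, $\ve>0$ and $D\in\mathbb R$,
\[
\rho(Z_n^0)\asymp\rho(K_\ve Z_n^0)\asymp\rho_n,\qquad
t_{n+1}^0-t_n^0\asymp\ve/\rho_n,\qquad
|E_n^0-(n-\tfrac12)\ve D|\ls n\ve\rho_n .
\]
\end{lemma}

\begin{proof}
By scaling take $\ve=1$, $D=\kappa$. Since $p_n\ge\tau_1$, this $\ve$ is admissible at every point $K_1Z_n^0$. Put $m_n=|e_n+\kappa/2|+p_n^{3/2}$. Lemma \ref{L2} gives
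\[
|e_{n+1}-e_n-\kappa|\ls m_n^{1/6},\qquad p_{n+1}-p_n\asymp m_n^{-1/6}.
\]
Hence $m_{n+1}\le m_n+|\kappa|+Cm_n^{1/6}$. The number $\bar m=\max_{k\le n}m_k$ therefore satisfies $\bar m\le C+n|\kappa|+Cn\bar m^{1/6}$, so $\bar m\ls\rho_n^6$. Summation now yields
\[
|e_n-(n-\tfrac12)\kappa|\ls n\rho_n,\qquad p_n\gtrsim n/\rho_n .
\]
It remains to prove the lower bounds. If $\rho_n\le c|\kappa|$ with a small $c$, then $|e_n|$ and $|e_n+\kappa/2|$ are $\asymp n|\kappa|\asymp\rho_n^6$. Otherwise $\rho_n^5\asymp n$ by (\ref{rho}), and $p_n\gtrsim\rho_n^4$.
\end{proof}

\section{The fast oscillating asymptotics}

\subsection{Kuzmak's approximation over one period}

Let $t'$ be the time component of $R_\ve z$. We measure the errors of Kuzmak's approximation in one step by
\[
\Delta(z)=A(R_\ve z)-A(z),\qquad
g(z,j)=\frac1\ve\int_t^{t'}\frac{dt''}{T}-1,
\]
where $T$ is taken on the curve $A=A(z)+j$. Define $\Delta^0$ and $g^0$ in the same way from $R_\ve^0$, $A^0$ and $\TT$. Put
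\[
\nu=|\ve|(|D|+\rho)\rho^{-6},\qquad\chi=|T_0|+|D|+\rho .
\]

\begin{lemma}\label{L5}
For small $\rho$, for $z$ in the box, and for complex $\ve,j$ with $\nu\le c$ and $|j|\le c\rho^5$, these functions are holomorphic and
\begin{align*}
|\Delta|+|\Delta^0|&\ls\rho^5\nu^3,&|\Delta-\Delta^0|&\ls|\ve|\rho\chi\,\nu^2,\\
|g|+|g^0|&\ls\nu^2+|j|\rho^{-5},&|g-g^0|&\ls\rho\chi\,(\nu^2+|j|\rho^{-5}).
\end{align*}
The bounds for $\Delta^0$ and $g^0$ hold for all $\rho$ and $D$.
\end{lemma}

\begin{proof}
We first prove rough bounds. A step has relative size $O(\nu)$, so it stays in a box, and so do the level curves involved. Hence $\Delta,\Delta^0=O(\rho^5)$ and $g,g^0=O(1)$.

By Lemma \ref{L3}, $R_\ve z-R_\ve^0z=\ve(0,T_0)+\ve(O(\rho\gamma),O(\gamma/\rho))$. According to (\ref{A}), the difference $\Delta-\Delta^0$ is the sum of three terms:
\begin{align*}
A^0(R_\ve z)-A^0(R_\ve^0z)&=-\ve DT_0+\ve\,O\big(\rho|T_0|+(|D|+\rho)\gamma/\rho\big),\\
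\text{the increment of }T_0E&=\ve DT_0+\ve\,O(\rho|T_0|),\\
\text{the increment of }\Omega&=\ve\,O\big(\rho(|D|+\rho)\big).
\end{align*}
The terms $\ve DT_0$ cancel, and $(|D|+\rho)\gamma/\rho=\rho|T_0|\nu+\rho(|D|+\rho)$. Thus $\Delta-\Delta^0=O(\ve\rho\chi)$.

Next, $1+g$ is the product of $W_2$ and the mean of $1/T$ over the step. By (\ref{W}), $W_2/W_2^0=1+O(\rho\chi)$. The two steps end at times differing by $O(\ve\chi)$, which is a relative distance $O(\rho\chi\nu)$ along a level curve. With (\ref{per}) this gives $g-g^0=O(\rho\chi)$.

Now we use reversibility. The change $s\mapsto-s$ shows that $R_{-\ve}R_\ve=\mathrm{id}$. With $\mathbf X=(-A_t,A_E)$, comparison of the terms of order $\ve^2$ in this identity gives
\[
R_\ve z=z+\ve\mathbf X+\tfrac12\ve^2(\mathbf X\cdot\nabla)\mathbf X+O(\ve^3).
\]
So $R_\ve$ agrees to second order with the flow of $\mathbf X$ over the time $\ve$. This flow preserves $A$ and changes $t$ at the rate $T$. Therefore $\Delta$ has a zero of order at least three at $\ve=0$, and $g(z,0)$ has a zero of order at least two. The same holds for $\Delta^0$ and $g^0$.

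Apply the Schwarz lemma to the rough bounds in the disc $\nu\le c$, and Cauchy's estimate in $j$. This gives all four inequalities. The bounds for the model are invariant under scaling, which proves the last claim.
\end{proof}

\subsection{The functions $F$ and $G$}

We prove Theorem \ref{T1}. By Lemma \ref{L4} and (\ref{rho}), $\nu\asymp1/n$ at $Z_n^0$. So Lemma \ref{L5} applies for $n\ge n_0$, with $n_0$ independent of $\kappa$, and $|\Delta^0(Z_n^0)|\ls\rho_n^5n^{-3}$. Since $\rho_k^5\le\rho_n^5k/n$ for $k\ge n$, the series of these increments converges. Thus $F$ exists, and
\begin{equation}\label{j0}
j_n^0:=J-A^0(Z_n^0)=O(\rho_n^5n^{-2}).
\end{equation}
This also holds for $n<n_0$, because there $|\Pi|\ls\rho_1^5$ and $|D|(t^0_{n_0}-t_n^0)\ls\rho_1^5$.

For $\eta^4\tau_1\le t\le t^0_{n_0}$ we have $|\Pi|\ls\rho_1^5$ on the curve $A^0=J$. Hence $\rho\ls\rho_1$ on this arc, and $\theta_n=O(1)$ for $n\le n_0$. Enlarging $n_0$ if necessary, for $n\ge n_0$ we get
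\[
\theta_{n+1}-\theta_n-1=g^0(Z_n^0,j_n^0)=O(n^{-2}).
\]
This proves the formula for $\theta_n$. Both limits are locally uniform in $\kappa$, so $F$ and $G$ are continuous.

Let $\kappa=0$. By (\ref{poles}),
\[
\Pi(e_n,\tau_n)=(n-\tfrac12)\big(\Pi(c'',c')+O(n^{-2})\big).
\]
The limit is finite, so $\Pi(c'',c')=0$ and $F(0)=0$. Then $\hat e=e_Bp^{3/2}$, and integration gives $\theta_n(0)$. By (\ref{poles}), $c_B\tau_n^{5/4}=C(n-\frac12)+O(1/n)$. Comparing with $\theta_n=n-G+O(1/n)$, we find $C=1$ and the value of $G(0)$.

Let $\kappa\to\pm\infty$ with $n$ fixed. By Lemmas \ref{L2} and \ref{L4}, $e_n/\kappa\to n-\frac12$, and $p_{n+1}-p_n\sim c_\pm(n|\kappa|)^{-1/6}$. Therefore
\[
\frac{\Pi(e_n,p_n)-\kappa(p_n-\tau_1)}{\pm c_\pm|\kappa|^{5/6}}\to
\tfrac65(n-\tfrac12)^{5/6}-\sum_{k<n}k^{-1/6}=-\zeta(\tfrac16)+O(n^{-7/6}).
\]
By (\ref{j0}), the left side differs from $(F+\kappa\tau_1)/(\pm c_\pm|\kappa|^{5/6})$ by $O(n^{-7/6})$ in this limit. Letting $n\to\infty$ gives the asymptotics of $F$.

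It follows that $\hat e(p_n)/\kappa\to\xi_n$, where
\[
\tfrac65\xi_n^{5/6}=\sum_{k<n}k^{-1/6}-\zeta(\tfrac16).
\]
Along the level curve $dp/\TT=d\hat e/(\kappa-\Pi_t)$, and $\Pi_t=o(\kappa)$. So $\theta_n\to\xi_n-\xi_1$. Since $\xi_n=n-\frac12+o(1)$ and the remainder $O(1/n)$ is uniform, $G\to\frac12+\xi_1$. Theorem \ref{T1} is proved.

\subsection{Matching with the interior asymptotics}

Let $N$ be the last index with $\rho_N\le\rho_*$, where $\rho_*$ is a small constant. Then $N\asymp1/\ve$. Put
\[
\gamma_n=n\ve|T_0|\rho_n^{-4}+\rho_n^2 .
\]
From (\ref{rho}) we have, for $k\le n\le N$,
\begin{equation}\label{gam}
\gamma_n\ls\rho_n,\qquad\gamma_k\le\gamma_n(k/n)^{1/5},\qquad
\gamma_n\le\gamma_1n^{2/5},\qquad\gamma_1\rho_1^5\ls\ve\sigma .
\end{equation}

\begin{lemma}\label{L6}
For $n\le N$ write $Z_n=Z_n^0+(0,(n-\frac12)\ve T_0)+w_n$. Then
\[
|w_{n,E}|\ls\gamma_n\rho_n^6,\qquad|w_{n,t}|\ls\gamma_nn\ve/\rho_n .
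\]
In particular $\delta(Z_n-Z_n^0)\ls\gamma_n$.
\end{lemma}

\begin{proof}
Attach to a vector $w$ at $Z_n^0$ the coordinates
\[
\alpha=\nabla A^0\cdot w,\qquad\beta=\frac{w_t}{\ve\TT}.
\]
Then $w=\ve\beta\mathbf X^0+(\alpha/\TT,0)$, where $\mathbf X^0=(-A^0_t,A^0_E)$. By (\ref{rho}),
\[
\delta(w)\ls|\alpha|\rho_n^{-5}+|\beta|/n\asymp|w_E|\rho_n^{-6}+\rho_n|w_t|/(n\ve).
\]
We use the norm $\|w\|_n=|\alpha|\rho_n^{-5}+\vartheta|\beta|/n$, with a small constant $\vartheta$ chosen below.

Let $\mathcal L_n$ be the differential of $R_\ve^0$ at $Z_n^0$, and let $\alpha',\beta'$ be the coordinates of $w'=\mathcal L_nw$. For $n<n_0$ the norm of $\mathcal L_n$ is bounded, by Lemma \ref{L2}. For $n\ge n_0$, Lemma \ref{L5} and Cauchy's estimate give
\[
\alpha'-\alpha=\nabla\Delta^0\cdot w=O(\rho_n^5n^{-3}\delta(w)).
\]
In the box $W_2^0(K_\ve z,\ve)=\TT(z)+O(1/(n\rho_n))$. Hence
\begin{align*}
w_t'/\ve&=\beta\,(\TT+\ve\nabla\TT\cdot\mathbf X^0)+O\big(|\alpha|\rho_n^{-6}+\delta(w)/(n\rho_n)\big),\\
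\TT(Z_{n+1}^0)&=\TT+\ve\nabla\TT\cdot\mathbf X^0+O\big(1/(n^2\rho_n)\big).
\end{align*}
Dividing, we get $\beta'=\beta+O(|\beta|n^{-2}+|\alpha|\rho_n^{-5})$. Since $\rho_n$ increases,
\[
\|\mathcal L_nw\|_{n+1}\le\big(1+C\vartheta/n+C_\vartheta n^{-2}\big)\|w\|_n,
\]
with $C$ independent of $\vartheta$. Choose $C\vartheta=1/10$. Then the product $\mathcal L_{n-1}\cdots\mathcal L_k$ has norm $O((n/k)^{1/10})$.

The shift $(0,(n-\frac12)\ve T_0)$ has relative size at most $O(\gamma_n)$. While $\delta(w_n)$ is small, Lemma \ref{L3} and Taylor's formula at $K_\ve Z_n^0$ therefore give
\[
w_{n+1}=\mathcal L_nw_n+\ve\big(O(\rho_n),O(1/\rho_n)\big)\big(\gamma_n+\delta(w_n)^2\big).
\]
The last term has norm $O((\gamma_n+\delta(w_n)^2)/n)$. By (\ref{first}), $\|w_1\|_1\ls\gamma_1$.

Suppose that $\delta(w_k)^2\le\gamma_k$ for $k<n$. By (\ref{gam}),
\[
\|w_n\|_n\ls\sum_{k\le n}(n/k)^{1/10}\gamma_k/k\ls\gamma_n .
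\]
Since $\gamma_n\ls\rho_*$, this implies $\delta(w_n)^2\le\gamma_n$ when $\rho_*$ is small. The induction is complete.
\end{proof}

The lemma gives $t_n=\eta^4p_n+O(\ve)$ for fixed $n$. If $\kappa$ is also bounded, then $\rho_n\asymp\eta$ and $\gamma_n\ls\sigma$. Steps 1 and 2 of Lemma \ref{L3}, with $L$ large enough, then prove Theorem \ref{T2}(ii).

\medskip\noindent\emph{The action.}
Put $a_n=A(Z_n)-A^0(Z_n^0)$. For $n\le n_0$, formula (\ref{A}) gives
\[
a_n=\Pi(Z_n)-\Pi(Z_n^0)-Dw_{n,t}+T_0\big(E_n-(n-\tfrac12)\ve D\big)+O(\rho_1^7).
\]
By Lemmas \ref{L4} and \ref{L6} this is $O(\gamma_1\rho_1^5+\ve\rho_1|T_0|)=O(\ve\sigma)$.

For $n_0\le n<N$ we have $\rho_n\chi\ls\sigma n^{2/5}$. By Lemma \ref{L5}, Cauchy's estimate and (\ref{gam}),
\begin{align*}
|a_{n+1}-a_n|&\le|\Delta(Z_n)-\Delta^0(Z_n)|+|\Delta^0(Z_n)-\Delta^0(Z_n^0)|\\
&\ls\ve\sigma n^{-8/5}+\rho_n^5n^{-3}\gamma_n\ls\ve\sigma n^{-8/5}.
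\end{align*}
Hence $a_n=O(\ve\sigma)$. With (\ref{j0}) this proves (\ref{action}) for $n\le N$.

\medskip\noindent\emph{The phase.}
For $n\le n_0$ we have $\rho\ls\rho_1$ on the relevant arc of the level curve, so (\ref{per}) gives $\Theta(t_n^0)=\theta_n+O(\sigma)$. Replacing $t_n^0$ by $t_n$ changes $\Theta$ by $O(\gamma_1+\rho_1|T_0|)=O(\sigma)$.

For $n_0\le n<N$ we have $\Theta(t_{n+1})-\Theta(t_n)-1=g(Z_n,j_n^0-a_n)$. We compare this with $g^0(Z_n^0,j_n^0)$ by removing $a_n$, then replacing $g$ by $g^0$, and then replacing $Z_n$ by $Z_n^0$. By Lemma \ref{L5} and (\ref{j0}), the three errors are
\[
O(\ve\sigma\rho_n^{-5})+O(\rho_n\chi n^{-2})+O(\gamma_nn^{-2})=O(\sigma/n).
\]
Summation proves (\ref{phase}) for $n\le N$.

\medskip\noindent\emph{The remaining spikes.}
We have $t_N\gtrsim N\ve/\rho_N\ge\mathrm{const}>0$, and $A(Z_N)=A_*+o(1)$. By (C), the frozen orbits of area near $A_*$ are nonsingular for $t_N\le t\le a$, and slightly beyond $a$. Near this compact set $R_\ve$ is holomorphic in $(z,\ve)$ and reversible. As in Lemma \ref{L5}, it follows that $\Delta=O(\ve^3)$ and $g=O(\ve^2+|j|)$.

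Each step advances $t$ by $\asymp\ve$, so $O(1/\ve)$ steps remain. Over them $A(Z_n)$ changes by $O(\ve^2)$, the difference $\Theta(t_n)-n$ changes by $O(\sigma)$, and $\theta_n-n$ changes by $O(\ve)$. This completes the proof of (iii).

\subsection{The form of the oscillations}

We prove (iv), first for $n\le N$. On a descent or an ascent $|ds/dx|\asymp x^{-3/2}$. Inverting (\ref{leg}) therefore gives $u-u_c=O(\rho_n^4/x)=O(\rho_n^2)$. Below the level $X$ both functions are $O(\rho_n^2)$. This is the first formula.

Let $n\ge n_0$, and let $Z_n'$ be the point of the curve $A=J$ with $t=t_n$. By (\ref{action}), $\delta(Z_n-Z_n')\ls1/n$. The function $s-s_c$ in (\ref{leg}) is holomorphic in the top data and in $\ve$, in the box and in the disc $\nu\le c$. By Cauchy's estimate, passing from $(Z_n,\ve)$ to $(Z_n',0)$ changes it by $O(\rho_n^4x^{-5/2}/n)$. After inversion, $u$ changes by $O(\rho_n^2/n)$.

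Below $X$ the scaled equations and data differ by $O(1/n)$, which gives the same bound. Above $x_1$ it follows from regular dependence on the parameters. For $n>N$ we have $\rho_n\asymp1$ and $1/n\asymp\ve$, and (iv) again follows from regular dependence.

For $t\ge\mathrm{const}>0$ and $t-t_n=O(\ve)$ we have
\[
\frac{t-t_n}{\ve T_J(t_n)}=\Theta(t)-\Theta(t_n)+O(\ve)=\Theta(t)+G-n+O(\sigma|\ln\ve|).
\]
So (v) follows from (iv), and Theorem \ref{T2} is proved.

Finally, consider equation (\ref{p2}). It satisfies (A)--(C) for every $a$. By (\ref{ex}) and Theorem \ref{T1}, $\kappa=0$, $\sigma\asymp\ve^{2/5}$ and $J=A_*$. In the original variables this area is $\sqrt\mu A_*=2\pi$, which is the condition defining $E(t)$.

Apply (\ref{per}) to the part of the level curve between the bifurcation point and the lower limit in $\Theta$. It gives
\[
S(t)/\ve=\Theta+c_B\tau_1^{5/4}+O(\ve^{2/5}).
\]
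With the value of $G(0)$, statement (v) becomes the second formula of the corollary. With the value of $\theta_n(0)$, formula (\ref{phase}) becomes
\[
S(t_n)=\ve c_B\tau_n^{5/4}+O(\ve^{7/5}\ln(n+1)).
\]
Near $t_n$ we have $S'\asymp(t-t_*)^{1/4}\asymp(n\ve)^{1/5}$. Hence
\[
t_n-\hat t_n=O\big(\ve^{6/5}n^{-1/5}\ln(n+1)\big)=O(\ve^{6/5}),
\]
and the corollary is proved.

\end{document}
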